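\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{re}[theo]{Remark}

\subjclass{14 R 99, 32 S 15, 58 K 15}
\title{The Thom Conjecture for non-proper polynomial mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two mappings have the same topological type if they differ by homeomorphisms of the source and of the target. For a polynomial mapping $f:X\to Y$ of complex affine varieties, let $E(f)$ be the set of points near which $f$ has no Thom stratification. We prove that in any algebraic family the mappings $f:X\setminus E(f)\to Y$ have finitely many topological types. Nothing is assumed at infinity, and $X,Y$ may be singular. In particular, Jelonek's finiteness theorem for proper mappings holds for all mappings with finite fibers, and for all mappings $\C^n\to\C^m$ with finitely many critical points in each fiber. This is sharp: for $n\ge3$ and $m\ge2$, one line of critical points in one fiber already produces a continuum of types. We also prove a real counterpart.
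\end{abstract}

\maketitle

\section{Introduction}

Continuous mappings $f:X\to Y$ and $g:X'\to Y'$ have the same {\it topological type}, or are {\it topologically equivalent}, if $\Psi\circ f=g\circ\Phi$ for some homeomorphisms $\Phi:X\to X'$ and $\Psi:Y\to Y'$. Consider the polynomial mappings $\C^n\to\C^m$ of degree at most $k$. Thom conjectured, and Fukuda \cite{fuk} proved, that for $m=1$ they have finitely many topological types. The same holds for $n=2$, by Aoki and Noguchi \cite{an} and Sabbah \cite{sab1}. Nakai \cite{nak} showed that it fails for $n\ge3$, $m\ge2$, $k\ge4$. See \cite{elh} for a survey.

Jelonek \cite{jel1} proved that the {\it proper} members of an algebraic family of mappings between smooth irreducible affine varieties have finitely many types. For generically finite members he obtained finiteness up to semi-equivalence, where $\Phi$ is defined only between some dense open sets \cite{jel2}. Properness restricts a mapping in two ways: the fibers must be finite, and no point of a fiber may escape to infinity. We show that the second restriction is superfluous and that the first can be much relaxed.

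The {\it blowing-up set} $E(f)$ consists of the points of $X$ near which $f$ has no Thom stratification (Definition \ref{defE}). It depends only on the germs of $f$, and it turns out to be a nowhere dense algebraic set. Our main result, Theorem \ref{main}, has no hypothesis on the mappings:

\medskip
{\it In every algebraic family of polynomial mappings $f_t:X\to Y$ of complex affine varieties, the mappings $f_t:X\setminus E(f_t)\to Y$ have finitely many topological types.}
\medskip

The set $E(f)$ is empty in each of the following cases:

1) all fibers of $f$ are finite;

2) $X$ is smooth and irreducible, and each fiber contains only finitely many critical points;

3) $Y=\C$.

\noindent Case 1) contains Jelonek's theorem, and case 3) recovers Fukuda's. Case 2) allows $\dim X>\dim Y$ and includes all polynomial submersions, however they behave at infinity. For generically finite $f$, the set $E(f)$ is the union of the positive-dimensional components of the fibers. So we also extend the semi-equivalence theorem to all mappings, with a canonical choice of the open set. Finally, the removal of $E(f)$ cannot be omitted, even if this set lies in a single line (Theorem \ref{sharp}).

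The proof has two parts. In Section 2 we construct one algebraic stratification of the whole family which, for a general member, is a Thom stratification wherever a local analytic one exists. We use Teissier's theorem on polar multiplicities \cite{tei} and relative conormal spaces, as in the work of Henry, Merle and Sabbah \cite{hms}, \cite{sab2}. In Section 3 we prove a generic form of Thom's second isotopy lemma without properness. The set on which a trivializing vector field must be controlled at infinity can be chosen, over each stratum of the target, to be closed in the whole source. So the conditions at infinity for different strata never interfere. We work with continuous stratified vector fields (compare \cite{dup}), and we use Helly's theorem to lift them along a whole fiber at once.

The closest earlier result on non-proper Thom mappings is Shiota's theorem \cite{shi} that a mapping with a global semialgebraic Thom stratification is triangulable. It gives countably many types of such mappings, but it does not bound the triangulations in a family. Stratifications which are Whitney only over each stratum of the target, like ours, appear in his proof. Generic triviality for a certain class of families of polynomial mappings goes back to Varchenko \cite{var}, and a non-proper {\it first} isotopy lemma is proved in \cite{dj}.

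Over $\R$, proper mappings can have infinitely many types in a family, by Thom's example \cite{thom}. Our condition 2), however, remains sufficient. It is even enough to bound the number of monomials instead of the degree (Section 4).

\begin{re}
Varieties may be singular and reducible, and polynomial mappings are regular mappings. Neighborhoods are taken in the classical topology. For a mapping $f$ on a manifold, the {\it critical set} $C(f)$ consists of the points where the rank of $df$ is smaller than its maximum. If a set $A$ is mapped to some space, then $A_y$ and $A_Q$ denote its parts over a point $y$ and over a subset $Q$.
\end{re}

\section{Blowing-up set}

Let $X$ be a locally closed subset of a Euclidean space. A {\it stratification} of $X$ is a finite ordered partition $X=S_1\cup\dots\cup S_r$ into submanifolds of pure dimension such that every union $S_1\cup\dots\cup S_i$ is closed in $X$. Thus a small neighborhood of a point meets only its own stratum and later ones. The stratification is {\it algebraic} ({\it analytic}) if the strata are complex manifolds and these unions are algebraic (analytic) subsets of $X$.

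Suppose that a mapping $f$ has constant rank on every stratum. The connected components of the manifolds $S_i\cap f^{-1}(y)$ are called {\it leaves}. We write $T_x$ and $L_x$ for the tangent spaces at $x$ of the stratum and of the leaf through $x$.

\begin{defi}
Such a stratification is a {\it Thom stratification} of $f$ if the following holds whenever $x_\nu\to x$ in $X$ and $L_{x_\nu}$ converges to a space $\tau$:

(T) $L_x\subset\tau$;

(W) if the $x_\nu$ lie in the fiber of $x$, and $x'_\nu\to x$ are points of the leaf of $x$ with $x'_\nu\ne x_\nu$, then $\tau$ contains every limit of the lines spanned by $x_\nu-x'_\nu$.
\end{defi}

Here (T) is Thom's condition $(a_f)$, and (W) is Whitney's condition (b) inside each fiber. Neither depends on the embedding. We ask for less than the usual definition does, since we require no Whitney condition across the fibers and no stratification of the target.

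\begin{defi}\label{defE}
Let $f:X\to Y$ be a polynomial mapping of complex affine varieties. The {\it blowing-up set} $E(f)$ is the set of points of $X$ which have no open neighborhood on which $f$ admits an analytic Thom stratification.
\end{defi}

The set $E(f)$ is closed. It is nowhere dense, since it misses the smooth points near which $f$ has constant rank.

\begin{re}\label{points}
A semialgebraic (or definable, see Section 3) stratification is a Thom stratification if all leaves outside the last stratum are points. On the last stratum, which is open, this is clear. At a leaf $\{x\}$ condition (T) is void. Condition (W) there follows from the curve selection lemma, because the secant and the tangent of an arc ending at $x$ have the same limit.
\end{re}

\begin{lem}\label{empty}
a) A point isolated in its fiber is not in $E(f)$. If $X$ is irreducible and $f$ is generically finite, then all other points are in $E(f)$.

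b) If $X$ is smooth and irreducible, then every $x\in E(f)$ is a non-isolated point of $C(f)\cap f^{-1}(f(x))$.

c) If $Y=\C$, then $E(f)=\emptyset$.
\end{lem}

\begin{proof}
Put $C=X$ in a) and $C=C(f)$ in b). Stratify $C$ so that $f$ has constant rank on the strata, and add $X\setminus C$ as the last stratum. The non-isolated points of the fibers of $f|_C$ form a Zariski closed set, and Remark \ref{points} applies to its complement. This gives b) and the first part of a).

If $f$ is generically finite, then the points with $L_x=0$ are dense in any local Thom stratification. By (T) all its leaves are points, so the fibers are discrete there. Statement c) is Hironaka's theorem that a function has a Whitney stratification satisfying $(a_f)$ \cite{hir}.
\end{proof}

Let $B\subset A$ be complex analytic sets of pure dimensions $\dim B<\dim A$. Denote by $\Wh(A,B)$ the closure of the set of points of $\Reg B$ at which the pair $(\Reg A\setminus B,\Reg B)$ violates condition (b). By Whitney's theorem it is nowhere dense in $B$.

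We recall Teissier's theorem \cite[V.1.2]{tei}. Let $m^*(A,x)$ be the sequence of polar multiplicities of the germ $(A,x)$, whose first term is the multiplicity of $A$ at $x$. For a complex submanifold $V\subset A$, the pair $(\Reg A\setminus V,V)$ satisfies (b) near a point of $V$ if and only if $m^*(A,\cdot)$ is constant on $V$ near that point.

\begin{lem}\label{sat}
Consider one fiber of an analytic Thom stratification, and call a closed analytic subset of it {\rm saturated} if it is a union of leaves. Closures of leaves are saturated, and so are unions of irreducible components of saturated sets. If $A$ is saturated of pure dimension, then $\Sing A$ is saturated. If moreover $B\subset A$ is saturated of smaller pure dimension, then $\Wh(A,B)$ is saturated.
\end{lem}

\begin{proof}
The leaves form a locally finite Whitney stratification with connected strata. Hence they satisfy the frontier condition \cite[II.5.7]{gwpl}, which is the first assertion. Their closures are irreducible analytic sets, so every component of a saturated set is the closure of a leaf.

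The leaves of maximal dimension in $A$ are open in $A$, and their union is dense. Therefore $(\Reg A\setminus V,V)$ satisfies (b) for every leaf $V\subset A$, and $m^*(A,\cdot)$ is constant on leaves. So $\Sing A$, the set where the multiplicity exceeds $1$, is saturated, and likewise $\Sing B$. Finally, $\Wh(A,B)$ is the closure of the set of points of $\Reg B$ at which $m^*(A,\cdot)|_B$ is not locally constant. By the frontier condition this set is a union of leaves.
\end{proof}

We will often use the following standard fact. If $A$ is a constructible subset of a variety which is mapped to an irreducible variety $Q$, then
\begin{equation}\label{clos}
(\overline A)_y=\overline{A_y}\qquad\text{for general } y\in Q.
\end{equation}

An {\it algebraic family} is a regular mapping $F:M\times X\to Y$, where $M$ is a variety. Its members are the mappings $f_t=F(t,\cdot)$. For $X\subset\C^N$ put
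$$\cY=M\times Y,\qquad \cX=\{(t,f_t(z),z): t\in M,\ z\in X\}\subset\cY\times\C^N,$$
and let $G:\cX\to\cY$ and $p:\cY\to M$ be the projections. We identify $f_t$ with $G:\cX_t\to\cY_t$.

\begin{theo}\label{canon}
Let $M$ be smooth, affine and irreducible. There are a Zariski closed set $\cE\subset\cX$ and a Zariski open dense set $U\subset M$ such that $G$ has an algebraic Thom stratification on $\cX\setminus\cE$, and $\cE_t=E(f_t)$ for all $t\in U$. In particular the blowing-up set of a polynomial mapping is algebraic.
\end{theo}

\begin{proof}
1) {\it The construction.} We use Noetherian induction on the target. Strata constructed first come last in the order. Suppose that the strata over $\cY\setminus\cY'$ are defined, where $\cY'$ is Zariski closed and non-empty. Let $L_x^\perp\subset(\C^N)^*$ be the annihilator of $L_x$, and put
$$\Lambda=\{(x,\omega): G(x)\notin\cY',\ \omega\in L_x^\perp\}\subset\cX\times(\C^N)^*.$$
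Take a non-empty smooth irreducible Zariski open set $Q\subset\cY'$, which we will shrink finitely many times. Let $\Gamma^1,\dots,\Gamma^s$ be the irreducible components of $(\overline\Lambda)_Q$. They are conic in $\omega$, so their projections $Z^i$ are closed in $\cX_Q$.

For finitely many irreducible closed sets $A\subset\cX_Q$ we can shrink $Q$ so that, unless $A$ becomes empty, all $A_y$ have pure dimension $\dim A-\dim Q$ and $\Sing(A_y)=(\Sing A)_y$ (see \cite[Lemma 3.1]{jel1}). For two such sets $B\subsetneq A$ we can also assume that the sets $\Wh(A_y,B_y)$ are the fibers of a Zariski closed set $\Wh_Q(A,B)\subsetneq B$. To see this, apply (\ref{clos}) to the set of quadruples occurring in condition (b): two points of one fiber, their secant, and the tangent space of $A_y$. Then apply it to the constructible set of points at which the closure of this set violates (b).

Let $\cZ$ be the smallest collection which contains the $Z^i$ and the components of $\cX_Q$, and which contains with $A$ and $B$ the components of
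$$A\cap B,\qquad \Sing A,\qquad \Wh_Q(A,B)\ \ (\text{if } B\subsetneq A).$$
A new member has smaller dimension than those which produce it. So $\cZ$ is finite, and it is obtained after finitely many shrinkings. The strata over $Q$ are the sets
$$A^\circ=A\setminus\bigcup\{B\in\cZ: B\subsetneq A\},\qquad A\in\cZ,$$
ordered by dimension. They are smooth, they form a partition of $\cX_Q$, they satisfy (W), and $A^\circ_y$ is dense in $A_y$. Shrinking $Q$ again, we obtain the following for all $y\in Q$.

(i) Every $A^\circ\to Q$ is a submersion.

(ii) If $A$ is a component of one of the closed sets $C$ decomposed above, including $(\overline\Lambda)_Q$, then $A_y$ is a union of components of $C_y$.

(iii) Every component of $\Gamma^i_y$ projects onto a component of $Z^i_y$.

(iv) The set $\{(x,\omega):x\in\cX_Q,\ \omega\in L_x^\perp\}$ is closed in $\cX_Q\times(\C^N)^*$.

\noindent For (iii), apply (\ref{clos}) to the open part of $\Gamma^i$ on which the fibers of $\Gamma^i\to Z^i$ have minimal dimension. For (iv), note that the set has closed fibers over $Q$, because (b) implies (a), and apply (\ref{clos}). We now continue with $\cY'\setminus Q$.

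\medskip
2) {\it The set $\cE$.} We have an algebraic stratification of $\cX$ satisfying (W). Condition (T) holds at $x$ exactly when all limits of covectors $\omega_\nu\in L_{x_\nu}^\perp$, $x_\nu\to x$, lie in $L_x^\perp$. So the set $\Delta$ where (T) fails is constructible. Put $\cE=\overline\Delta$.

Choose $U$ so that every $t\in U$ is a regular value of all $p|_Q$, and (\ref{clos}) holds over $t$ for $\Delta$ and for all the sets $\Lambda$. Fix $t\in U$. Our stratification induces a Thom stratification on $\cX_t\setminus\cE_t$, hence $E(f_t)\subset\cE_t=\overline{\Delta_t}$. It remains to show that $\Delta_t\subset E(f_t)$.

\medskip
3) {\it Comparison with a local stratification.} Let an open set $O\subset\cX_t$ carry an analytic Thom stratification of $f_t$, which we call auxiliary. Saturation will refer to it. We prove, by induction along the construction, that $\Delta\cap O\cap\cX_Q=\emptyset$ and that $A_y\cap O$ is saturated for all $A\in\cZ$ and $y\in Q_t$.

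Let $\Lambda^O$ be the union of the conormal bundles in $\C^N$ of the auxiliary leaves. By (T) it is closed in $O\times(\C^N)^*$. For a set $A$ of a previous step, each $A_{y'}\cap O$ is saturated, so the auxiliary leaves which are open in it have dense union. Hence $\Lambda_O\subset\Lambda^O$, and by the choice of $t$ also $(\overline\Lambda)_O\subset\Lambda^O$.

Let $y\in Q_t$, and let $\Gamma$ be a component of $(\overline\Lambda)_y$ with $\Gamma_O\neq\emptyset$. Every component of $\overline\Lambda$ has general fibers of dimension $N$ over its image in $\cY$, so $\dim\Gamma\ge N$. On the other hand, $\Gamma_O$ lies in the locally finite union of the closures of the conormal bundles of the auxiliary leaves over $y$. These closures are irreducible of dimension $N$, so $\Gamma_O$ is a union of some of them. This has two consequences.

First, the projection of $\Gamma_O$ is saturated. By (ii), all $Z^i_y\cap O$ are saturated. By (ii) and Lemma \ref{sat}, so are all $A_y\cap O$ with $A\in\cZ$.

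Second, $\Gamma$ is an irreducible conic Lagrangian variety, so it is the conormal variety of its projection. By (iii) this projection is a component of some $Z^i_y$. Thus $\Gamma$ lies in the closure of the conormal bundle of $(Z^i)^\circ_y$, and (iv) gives $\omega\in L_x^\perp$ for all $(x,\omega)\in\Gamma$. This proves (T) at the points of $O\cap\cX_Q$ for sequences lying over $\cY\setminus\cY'$. For sequences lying over $Q$ it follows from (iv). Since $Q$ is open in $\cY'$, there are no other cases.
\end{proof}

\section{Main result}

Fix an o-minimal structure on the real field \cite{dm}. For the complex results, ``definable'' may be read as ``semialgebraic''. Manifolds are of class $C^2$.

Let $M$ be a definable manifold, $\cY\subset M\times\R^b$ a closed definable subset, and $\cX\subset\cY\times\R^N$ a locally closed definable subset. The projections $G:\cX\to\cY$ and $p:\cY\to M$ are linear, so we identify them with their differentials. {\it Up to Theorem \ref{isot} we assume that $G$ has a definable Thom stratification.} We speak of the {\it algebraic case} if all these data are complex algebraic.

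A property holds at {\it generic} points of a manifold if it holds outside a closed nowhere dense definable set, which in the algebraic case is required to be algebraic. Formula (\ref{clos}) holds at generic points for definable sets too. Otherwise, over some open set, definable choice would give continuously varying balls which are centered in $(\overline A)_y$ and miss $A_y$, and this is absurd.

Every closed definable set is the zero set of a definable $C^2$ function with values in $[0,1]$ \cite[C.11]{dm}. In the algebraic case we use instead a function $\sum|g_i|^2$, where the $g_i$ are polynomials. Let $\rho_Q$ be such a function for the closure of a manifold $Q$, and let $\varphi$ be one for $\overline\cX\setminus\cX$. For a large integer $r$ put
$$\theta(y,z)=(1+|z|^2)^r/\varphi(y,z).$$
Then $(G,\theta):\cX\to\cY\times\R$ is proper.

\begin{lem}\label{gen}
Let $Q\subset\R^c$ and $V\subset Q\times\R^e$ be definable manifolds, and let $G:\R^c\times\R^e\to\R^c$ be the projection.

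a) Let $W\subset\R^c\times\R^e$ be a definable manifold, disjoint from $\overline V$, on which $h=\rho_Q\circ G$ vanishes everywhere or nowhere. Let $y\in Q$ be generic, $u\in T_yQ$, and $W\ni x_\nu\to x\in V_y$. Then along a subsequence there are vectors $v_\nu\in T_{x_\nu}W\cap\ker dh$ converging to some $v\in T_xV$ with $Gv=u$.

b) Let $V\subset\cX$, and let $V\to Q$ be a submersion. Then near a generic point of $Q$ the critical values of the functions $\theta|_{V_y}$ are uniformly bounded.
\end{lem}

\begin{proof}
{\it The definable case.} a) By \cite{loi}, a definable function has a definable stratification which satisfies Thom's condition and is compatible with given definable sets. Apply this to $h$, $V$ and $W$. Let $y$ be a regular value of $G:V'\to Q$ for all strata $V'\subset V$, and choose $v$ tangent to the stratum through $x$. Since $h=0$ on this stratum, Thom's condition gives the $v_\nu$.

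b) The function $\theta|_{V_y}$ has finitely many critical values. The largest of them (or $0$ if there is none) is a definable function of $y$, hence generically continuous.

\medskip
{\it The algebraic case.} a) Take a resolution $\sigma:\widetilde W\to\overline W$ and a simple normal crossing divisor $D$ such that $\sigma^{-1}(\overline V)$ is a union of components of $D$. If $h\ne0$ on $W$, we also require that the polynomials defining $h$ generate the ideal of a divisor supported on $D$. Stratify $D$ by the intersections of its components. Let $y$ be a regular value of $\Sigma\cap\sigma^{-1}(V)\to Q$ for all these strata $\Sigma$.

Along a subsequence the $x_\nu$ have lifts converging to a point $\tilde x$ of some $\Sigma$. Take coordinates centered at $\tilde x$ in which $D=\{w_1\cdots w_k=0\}$. Choose a constant vector $\tilde v$, parallel to $\Sigma$, with $G\,d_{\tilde x}\sigma(\tilde v)=u$. If $h=0$ on $W$, put $v_\nu=d\sigma(\tilde v)$. Otherwise
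$$h\circ\sigma=|w_1^{a_1}\cdots w_k^{a_k}|^2\kappa,$$
where $\kappa$ is smooth and positive and, say, $a_1>0$. The derivative of $\log(h\circ\sigma)$ along $\tilde v$ is bounded. Its derivative along the real radial field $\mathbf e$ of the variable $w_1$ tends to $2a_1$, whereas $\mathbf e$ itself tends to $0$. So we can take $v_\nu=d\sigma(\tilde v-c_\nu\mathbf e)$ with bounded $c_\nu$.

b) Resolve in the same way the closure of $V$ in $Q\times\mathbb P^N$, with $h=1/\theta$. Locally $h$ is a sum of squared moduli of regular functions times a smooth positive function, so we get the same normal form. Let $y$ be a regular value of all $\Sigma\to Q$. Suppose that $x_\nu\in V$, $G(x_\nu)\to y$ and $\theta(x_\nu)\to\infty$. Along a subsequence the lifts converge to a point of some $\Sigma$ at which $h\circ\sigma=0$. There are vectors $\tilde v_\nu\to0$, parallel to $\Sigma$, such that $\mathbf e-\tilde v_\nu$ is tangent to the fiber at the lift of $x_\nu$. The derivative of $\log(h\circ\sigma)$ along this vector tends to $2a_1\ne0$. Hence the $x_\nu$ cannot all be critical.
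\end{proof}

For a stratum $S$ of the source, $\rho_S$ will denote the square of the distance to $S$. It is of class $C^1$ near $S$.

\begin{lem}\label{strat}
There is a definable stratification of $\cY$, algebraic in the algebraic case, with the following properties. The intersections of the strata of $\cX$ with the sets $\cX_Q$, ordered first by the stratum $Q\subset\cY$, form a Thom stratification with the same leaves. For this stratification and for every $Q$:

1) Every stratum $S\subset\cX_Q$ is mapped submersively to $Q$.

2) Let $x\in S\subset\cX_Q$, $v\in T_x$ and $\cX_Q\setminus S\ni x_\nu\to x$. Then along a subsequence there are $v_\nu\in T_{x_\nu}\cap\ker d\rho_S$ with $v_\nu\to v$. If $v\in L_x$, we can take $v_\nu\in L_{x_\nu}$.

3) Let $\cY\setminus Q\ni y_\nu\to y\in Q$ and $\cX_{y_\nu}\ni x^i_\nu\to x^i\in\cX_y$ for $1\le i\le j$, where $0\le j\le\dim_\R\cY+1$. Let $u\in T_y$ and $v^i\in T_{x^i}$ satisfy $Gv^i=u$. Then along a subsequence there are $u_\nu\in T_{y_\nu}\cap\ker d\rho_Q$ and $v^i_\nu\in T_{x^i_\nu}$ such that $Gv^i_\nu=u_\nu$, $u_\nu\to u$ and $v^i_\nu\to v^i$.

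4) There is a continuous function $R_Q>0$ on $Q$ such that $d\theta|_{L_x}\ne0$ whenever $x\in\cX_Q$ and $\theta(x)\ge R_Q(G(x))$.
\end{lem}

\begin{proof}
Let $\cY'$ be the closed set which is not yet stratified. Take a manifold $Q$, open in $\cY'$, with $\dim(\cY'\setminus Q)<\dim\cY'$. It suffices to prove 1)--4) over the generic part of $Q$. We then replace $Q$ by this part and continue with $\cY'\setminus Q$.

1) Let $S$ be an original stratum. Partition $S_Q$ into manifolds, and remove the closure of their critical values from $Q$. Near $x\in S_Q$, the mapping $G|_S$ is a submersion onto a local submanifold $I$. By our choice, $I$ contains a neighborhood of $G(x)$ in $Q$. Hence $S_Q$ is a manifold, it is mapped submersively to $Q$, and its leaves are leaves of $S$.

2) We pass to subsequences freely. By Lemma \ref{gen} a), some $\bar v\in T_x$ with $G\bar v=Gv$ is a limit of vectors of $T_{x_\nu}$. By (T), every vector of $L_x$, in particular $v-\bar v$, is a limit of vectors of $L_{x_\nu}$. So we have $v_\nu\to v$ with all the required properties except $d\rho_S(v_\nu)=0$.

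By 1), for large $\nu$ there is a point $x'_\nu$ of $S_{G(x_\nu)}$ nearest to $x_\nu$, and $x'_\nu\to x$. Let $L_{x_\nu}\to\tau$ and $(x_\nu-x'_\nu)/|x_\nu-x'_\nu|\to l$. Apply (\ref{clos}) to the set of quadruples (two points of one fiber, their secant, the space $L$) occurring in (W), with complex secants in the algebraic case. Over a generic point of $Q$ our limit is then also attained inside one fiber, so $l\in\tau$. Choose $l_\nu\in L_{x_\nu}$ with $l_\nu\to l$.

We have $Gl=0$ and $l\perp L_x$, hence $l\notin T_x$. Let $\pi$ be the nearest point projection to $S$. The gradient of $\rho_S$ is $2(\mathrm{id}-\pi)$, which is of class $C^1$ and vanishes at $x'_\nu$. Therefore its direction $n_\nu$ at $x_\nu$ tends to the direction of the component of $l$ normal to $T_x$. Thus $\langle n_\nu,v_\nu\rangle\to0$, while $\langle n_\nu,l_\nu\rangle$ has a positive limit. Replace $v_\nu$ by
$$v_\nu-\frac{\langle n_\nu,v_\nu\rangle}{\langle n_\nu,l_\nu\rangle}\,l_\nu.$$

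3) We can assume that the $y_\nu$ lie in one stratum $Q'$, which is already constructed, and the $x^i_\nu$ in one stratum $S'_i$. Let $W$ be the fiber product of the $S'_i$ over $Q'$, and $V$ the fiber product over $Q$ of the strata through the $x^i$. For $j=0$ put $W=Q'$ and $V=Q$. By 1) these are manifolds, and there are finitely many such pairs. Lemma \ref{gen} a) gives the assertion for some lifts $\bar v^i$ of $u$ in place of the $v^i$. Since $v^i-\bar v^i\in L_{x^i}$, we conclude by (T).

4) This follows from Lemma \ref{gen} b).
\end{proof}

From now on we use these stratifications. A {\it field} on an open subset of $\cY$, $\cX$ or $\cX_Q$ is a continuous vector-valued function whose restriction to each stratum is a tangent vector field of class $C^1$.

\begin{defi}
A field $\eta$ in the target is {\it admissible} if $d\rho_Q(\eta)=O(\rho_Q)$ near each point of each stratum $Q$. A field $\xi$ in the source is {\it admissible} if $d\rho_S(\xi)=O(\rho_S)$ on $\cX_Q$ near each point of each stratum $S\subset\cX_Q$. It is {\it vertical} if $G\xi=0$. An {\it admissible pair} over an open set $O\subset\cY$ consists of admissible fields $\eta$ on $O$ and $\xi$ on the whole of $G^{-1}(O)$ such that $G\xi=\eta\circ G$.
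\end{defi}

Admissibility is preserved by locally finite sums, and by multiplication by continuous functions which are $C^1$ on the strata. So we can glue admissible fields by smooth partitions of unity, and admissible pairs by smooth partitions of unity in the target.

\begin{lem}\label{patch}
Let $O$ be an open subset of $\cY$, $\cX$ or $\cX_Q$, and let $P\ne\emptyset$ be closed in $O$. Consider a class of fields on open subsets of $O\setminus P$ which is stable under restriction and gluing. For $a\in O\setminus P$ let $K_\eps(a)$, $\eps>0$, be convex sets of vectors, increasing with $\eps$. Assume that

1) every vector of $K_\eps(a)$ is the value at $a$ of a field of the class;

2) for every field $\zeta$ of the class the set $\{a:\zeta(a)\in K_\eps(a)\}$ is open;

3) $\delta(a)=\inf\{\eps:K_\eps(a)\ne\emptyset\}$ is finite and tends to $0$ at each point of $P$.

\noindent Then there is a field $\zeta$ of the class on $O\setminus P$ such that $\zeta(a)\in K_{\eps(a)}(a)$, where $\eps(a)$ tends to $0$ at each point of $P$.
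\end{lem}

\begin{proof}
Put $d(c)=\dist(c,P)$. For every $c\in O\setminus P$ take a field with values in the sets $K_{\delta(c)+d(c)}$, defined on a neighborhood of $c$ of radius less than $d(c)/2$. Glue these fields. Let $\eps(a)$ be the largest of the numbers $\delta(c)+d(c)$ for the finitely many $c$ which contribute at $a$. These $c$ satisfy $|c-a|<d(a)$. So they tend to a point of $P$ when $a$ does, and $\eps(a)\to0$.
\end{proof}

\begin{lem}\label{span}
a) Every $v\in L_x$ is the value at $x$ of a vertical admissible field on a neighborhood of $x$ in $\cX$.

b) If $x\in\cX_Q$, then every $v\in T_x$ is the value at $x$ of an admissible field on a neighborhood of $x$ in $\cX_Q$.

c) Every $u\in T_y$ equals $\eta(y)$ for an admissible pair $(\xi,\eta)$ over a neighborhood of $y$.
\end{lem}

\begin{proof}
In each part we use descending induction on the strata.

a) Let $x\in S\subset\cX_Q$. Take a small neighborhood $O$ of $x$ which meets only $S$ and later strata, and in which $\cX_Q\cap O$ is closed. Put $P=S\cap O$. Extend $v$ to a vertical $C^1$ field on $P$, and then to a continuous vector-valued function $\tilde\xi$ on $O$. For $a\in O\setminus P$, let $K_\eps(a)$ consist of the $w\in L_a$ such that
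$$|w-\tilde\xi(a)|<\eps,\qquad\text{and}\quad |d\rho_S(w)|<\rho_S(a)\ \text{ if } a\in\cX_Q.$$
Lemma \ref{patch} applies to the class of vertical admissible fields. Its first hypothesis is the induction hypothesis, the second is clear, and the third follows from (T) and Lemma \ref{strat}, 2). The resulting field, extended by $\tilde\xi$ on $P$, is continuous and admissible.

b) The proof is the same, with $\cX_Q$ and $T_a$ in place of $\cX$ and $L_a$.

c) Let $y\in Q$. Take a small neighborhood $O$ of $y$ which meets only $Q$ and later strata, put $P=Q\cap O$, and extend $u$ to a $C^1$ field $\eta_0$ on $P$. By b), near each point of $\cX_P$ there are admissible fields on $\cX_Q$ whose images under $G$ form a basis of the tangent space of $Q$. Expressing $\eta_0$ in these bases and gluing, we get an admissible lift $\xi_0$ of $\eta_0$ on $\cX_P$. Extend $\eta_0$ and $\xi_0$ to continuous vector-valued functions $\tilde\eta$ on $O$ and $\tilde\xi$ on $\cX_O$.

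For $a\in O\setminus P$, $w\in T_a$ and $x\in\cX_a$ put
$$e(x,w)=\dist\big(\tilde\xi(x),\{v\in T_x:Gv=w\}\big).$$
This is a convex function of $w$. Let $K_\eps(a)$ consist of the $w\in T_a$ such that $|w-\tilde\eta(a)|<\eps$, $|d\rho_Q(w)|<\rho_Q(a)$ and
$$e(x,w)<\eps\quad\text{for all } x\in\cX_a \text{ with } \theta(x)\le1/\eps.$$
We check the hypotheses of Lemma \ref{patch} for the class of those fields $\eta$ which belong to an admissible pair $(\xi,\eta)$. The first is the induction hypothesis. The second holds because $G$ is proper on $\{\theta\le1/\eps\}$ and the function
$$e(x,\eta(G(x)))=\dist(\tilde\xi(x)-\xi(x),L_x)$$
is upper semicontinuous, by (T). Moreover $0\in K_\eps(a)$ for large $\eps$, so $\delta$ is finite.

Suppose that $y_\nu\to y'\in P$ and that $K_{2\eps}(y_\nu)=\emptyset$ for a fixed $\eps$. In $T_{y_\nu}$ consider the compact convex set
$$H=\{w:|w-\tilde\eta(y_\nu)|\le\eps,\ d\rho_Q(w)=0\}$$
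and its subsets $\{w\in H:e(x,w)\le\eps\}$, where $x\in\cX_{y_\nu}$ and $\theta(x)\le1/\eps$. These sets have no common point. By Helly's theorem, already $H$ and the subsets given by some $j\le\dim_\R\cY+1$ points $x^1_\nu,\dots,x^j_\nu$ have no common point. Along a subsequence $j$ is constant and $x^i_\nu\to x^i\in\cX_{y'}$, since $(G,\theta)$ is proper. Now Lemma \ref{strat}, 3), applied to the vectors $\eta_0(y')$ and $\xi_0(x^i)$, gives a common point $u_\nu$ for some large $\nu$. This contradiction proves the third hypothesis.

We obtain an admissible pair $(\xi,\eta)$ over $O\setminus P$ such that $\eta-\tilde\eta$ tends to $0$ at each point of $P$, and $\dist(\tilde\xi(x)-\xi(x),L_x)$ tends to $0$ at each point of $\cX_P$. If $\cX_P\ne\emptyset$, use a) and Lemma \ref{patch} with the sets $\{w\in L_x:|\xi(x)+w-\tilde\xi(x)|<\eps\}$. They give a vertical admissible field whose addition to $\xi$ makes $\xi-\tilde\xi$ tend to $0$ at each point of $\cX_P$. Extending by $(\xi_0,\eta_0)$, we get an admissible pair over $O$.
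\end{proof}

The following is our isotopy lemma for non-proper mappings.

\begin{theo}\label{isot}
Assume that $G:\cX\to\cY$ has a definable Thom stratification. Then there is an open dense definable set $U\subset M$, Zariski open in the algebraic case, such that the topological type of $G:\cX_t\to\cY_t$ is constant on each connected component of $U$.
\end{theo}

\begin{proof}
For $y=(t,y')\in\cY$ put $\theta'(y)=1+|y'|^2$. By Sard's theorem and Lemma \ref{gen} b), applied to $p$, we can choose $U$ and a continuous function $R$ on $U$ as follows. Over $U$ all strata of $\cY$ are mapped submersively, and $d\theta'\ne0$ on $T_y\cap\ker p$ for all $y$ in the relatively closed set $A'=\{\theta'\ge R\circ p\}$. We replace $M$ by $U$. Let $\zeta$ be a $C^1$ vector field on $U$ with compact support.

\medskip
1) {\it Lifting.} By Lemma \ref{span} c), near each $y\in\cY$ there are admissible pairs whose target fields span $T_y$. A combination of them satisfies $p\eta=\zeta\circ p$ and takes at $y$ any prescribed value lifting $\zeta(p(y))$. For $y\in A'$ choose this value in $\ker d\theta'$, and for $y\notin A'$ take a neighborhood missing $A'$. Gluing over small neighborhoods, we get an admissible pair $(\xi,\eta)$ over $\cY$ with
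$$p\eta=\zeta\circ p,\qquad |d\theta'(\eta)|\le1\ \text{ on } A'.$$
For each stratum $Q$ put
$$A_Q=\Big\{x\in\cX_Q:\ \theta(x)\ge R_Q(G(x))+\frac1{\dist(G(x),\overline Q\setminus Q)}\Big\},$$
where the last term is $0$ if $Q$ is closed. Because of this term, $A_Q$ is closed in the whole of $\cX$. On the closed set $A=\bigcup A_Q$ we have $d\theta|_{L_x}\ne0$. So, by Lemma \ref{span} a) and a partition of unity, we can add a vertical admissible field to $\xi$ and achieve
$$|d\theta(\xi)|\le1\ \text{ on } A.$$

2) {\it Uniqueness.} By an integral curve we mean a curve in $\cY$ or $\cX$ which is $C^1$ in the ambient space and has velocity $\eta$ or $\xi$. Near a time at which an integral curve $\gamma$ of $\eta$ meets $Q$, we have $|(\rho_Q\circ\gamma)'|\le C\rho_Q\circ\gamma$. By Gronwall's inequality, $\gamma$ lies in $Q$ at all nearby times. So $\gamma$ lies in one stratum. An integral curve of $\xi$ therefore lies in one $\cX_Q$, and the same argument with $\rho_S$ keeps it in one stratum. Our fields are $C^1$ on the strata, so integral curves exist locally and are unique.

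\medskip
3) {\it Completeness.} An integral curve which stays in a compact set during a bounded time interval extends to the end points, and then beyond them. Along an integral curve of $\eta$ the point $p(y)$ stays in a compact set, on which $R$ is bounded. By the inequality on $A'$, the function $\theta'$ stays bounded in bounded time. So $\eta$ is complete.

Consequently, in bounded time, the image of an integral curve of $\xi$ stays in a compact subset of a single stratum $Q$. There the right-hand side in the definition of $A_Q$ is bounded. By the inequality on $A$, the function $\theta$ stays bounded. Since $(G,\theta)$ is proper, $\xi$ is complete.

\medskip
4) {\it Continuity.} Let $x_\nu\to x$, and let $K\subset\cX$ be a compact neighborhood of the integral curve of $x$ for the times in $[0,1]$. Stop the curves of the $x_\nu$ when they first reach the boundary of $K$ in $\cX$. They are uniformly Lipschitz. Since $\xi$ is continuous, any uniform limit of them is an integral curve up to the limit of the stopping times. By uniqueness it is a part of the curve of $x$. Hence the curves are not stopped for large $\nu$, and they converge to the curve of $x$. The same holds for $-\xi$ and $\pm\eta$.

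Thus the time-one mappings $\Phi$ of $\xi$ and $\Psi$ of $\eta$ are homeomorphisms. They satisfy $G\circ\Phi=\Psi\circ G$ and cover the time-one mapping of $\zeta$. Compositions of such time-one mappings act transitively on each component of $U$, and the theorem follows.
\end{proof}

We can now combine the two parts of the argument.

\begin{theo}\label{main}
Let $X,Y$ be complex affine varieties, and let $f_t:X\to Y$, $t\in M$, be an algebraic family of polynomial mappings. Then $M$ is a finite union of Zariski locally closed subsets on each of which the topological type of
$$f_t:X\setminus E(f_t)\to Y$$
is constant. In particular the members with $E(f_t)=\emptyset$ have finitely many topological types.
\end{theo}

\begin{proof}
We use induction on $\dim M$. Decomposing $M$ into finitely many locally closed pieces, we reduce to the case where it is smooth, affine and irreducible. Take $\cE$ from Theorem \ref{canon}, and apply the algebraic case of Theorem \ref{isot} to $G:\cX\setminus\cE\to\cY$. Let $U$ be the intersection of the Zariski open sets given by the two theorems. It is connected, so the type of $f_t:X\setminus E(f_t)\to Y$ is constant on $U$. The induction hypothesis applies to $M\setminus U$.
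\end{proof}

Together with Lemma \ref{empty} this gives:

\begin{co}\label{cor}
In every algebraic family of polynomial mappings $X\to Y$, the members with finite fibers have finitely many topological types. If $X$ is smooth and irreducible, the same holds for the members with finitely many critical points in each fiber. This applies in particular to the mappings $\C^n\to\C^m$ of degree at most $k$, for all $n,m,k$. \qed
\end{co}

\section{Families of real mappings}

\begin{theo}\label{real}
Let $M,X$ be definable manifolds and $F:M\times X\to\R^m$ a definable $C^2$ mapping. The mappings $f_t=F(t,\cdot)$ with finitely many critical points in each fiber have finitely many topological types.
\end{theo}

\begin{proof}
The set of such $t$ is definable. After partitioning it into manifolds, we can assume that it equals $M$ and that the maximal rank of $df_t$ does not depend on $t$. Define $\cX$, $\cY$ and $G$ as in Section 2. The sets $C(f_t)$ are the fibers over $M$ of a closed set $C\subset\cX$, and $G$ has constant rank on $\cX\setminus C$. Stratify $C$ so that $G$ has constant rank on the strata. The leaves in $C$ are points, so by Remark \ref{points} we have a Thom stratification. The set $U$ of Theorem \ref{isot} has finitely many components, and $M\setminus U$ has smaller dimension. We finish by induction.
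\end{proof}

The next statement is known for $m=1$, where no condition on the critical points is needed (Coste \cite{cos}).

\begin{co}
Fix $n,m,k$. The polynomial mappings $\R^n\to\R^m$ of arbitrary degree which involve at most $k$ monomials, and have finitely many critical points in each fiber, have finitely many topological types.
\end{co}

\begin{proof}
Every power of a real variable $x$ is one of the functions $1$, $x$, $x^2$, $|x|^\alpha$, $\mathrm{sgn}(x)|x|^\alpha$ with $\alpha>2$. These are $C^2$ in $(x,\alpha)$ and definable in the real exponential field, which is o-minimal \cite{wil}. So our mappings belong to finitely many families as in Theorem \ref{real}.
\end{proof}

\section{Families with blowing-up}

We show that Corollary \ref{cor} fails as soon as its hypothesis is violated along one line. As in the examples of Thom \cite{thom} and Nakai \cite{nak}, the invariant is a dynamical system attached to an exceptional fiber.

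We use the following fact. Suppose that a homeomorphism of $\C^*$, or of the Riemann sphere, conjugates the rotations $z\mapsto\gamma z$ and $z\mapsto\gamma'z$, where $|\gamma|=|\gamma'|=1$ and $\gamma$ is not a root of unity. Then $\gamma'=\gamma^{\pm1}$. Indeed, the closures of the infinite orbits are circles, and the rotation number is invariant up to sign.

\begin{theo}\label{sharp}
a) There is a continuum of topological types of mappings $\C^3\to\C^3$ of degree $8$ for which one fiber is a line and all other fibers are finite.

b) Let $n\ge3$ and $m\ge2$. There is a continuum of topological types of mappings $\C^n\to\C^m$ of degree $6$ whose critical set meets one fiber in a line and every other fiber in at most one point.
\end{theo}

\begin{proof}
Let $\lambda$ run through the numbers of modulus $1$ which are not roots of unity. In both cases we show that the topological type determines $\{\lambda,\lambda^{-1}\}$.

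a) Put
$$g_\lambda(s,t,z)=(s,t,q^2),\qquad q=(sz-t)\big((s+t)z-\lambda t\big).$$
For $(s,t)\ne0$ the polynomial $q$ is not constant in $z$. So the only infinite fiber is the $z$-axis $\ell$. The critical points are those at which $g_\lambda$ is not locally injective. Hence an equivalence preserves $\ell$, and also the set $R\subset\ell\times\ell$ of limits of pairs of distinct critical points outside $\ell$ with a common image.

Such a pair consists of the two roots of $q$, because $q^2$ has at most one other critical point and its value there is non-zero. The roots are $t/s$ and $\mu_\lambda(t/s)$, where $\mu_\lambda(z)=\lambda z/(1+z)$. Letting $(s,t)\to0$, we see that $R$ is the union of the graphs of $\mu_\lambda$ and $\mu_\lambda^{-1}$ in $\C^2$.

An equivalence of $g_\lambda$ and $g_{\lambda'}$ therefore induces a homeomorphism $\phi$ of the Riemann sphere with $\phi(\mu_\lambda(z))=\mu_{\lambda'}^{\pm1}(\phi(z))$ for all $z$. The sign is locally constant outside a finite set, hence constant. Since $\mu_\lambda$ is conjugate to the rotation by $\lambda$, we get $\lambda'=\lambda^{\pm1}$.

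\medskip
b) Let $\beta$ be given by $\lambda=(\beta+2)/(\beta-2)$, let $w\in\C^{n-3}$, and put
$$f_\lambda(v,x,z,w)=\Big(v,\ x^3-3v^2z^2x+\beta v^3z^3+\sum w_i^2\Big).$$
This mapping is onto $\C^2$. For $m>2$ we compose it with a linear embedding. An equivalence preserves the image, so it suffices to treat $m=2$.

As $\beta\ne\pm2$, the critical set is the union of the $z$-axis $\ell$, which is mapped to $0$, and the $v$-axis, on which $f_\lambda$ is injective. At each critical point there are non-zero vanishing cycles. Along $\ell$ they lie in the fibers over the points $(0,u)$. At the other critical points, $f_\lambda$ is a trivial unfolding of an isolated singularity in the variables $x$, $vz$, $w$. So the critical points are exactly those at which $f_\lambda$ is not topologically a submersion. Hence an equivalence preserves the origin of the target, the line $\ell$, and the origin of $\ell$.

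Let $y_\nu=(v_\nu,u_\nu)\ne0$ tend to $0$, and put $F_\nu=f_\lambda^{-1}(y_\nu)$. Say that this sequence {\it marks} a point $z_0\in\ell\setminus\{0\}$ if every neighborhood $O$ of $z_0$ in $\C^n$ contains a neighborhood $O'$ such that
$$\widetilde H_{n-3}(O'\cap F_\nu;\mathbb Q)\to\widetilde H_{n-3}(O\cap F_\nu;\mathbb Q)$$
has rank at most $1$ for all large $\nu$. This notion is topologically invariant.

Consider a neighborhood $O$ which is the product of a disc in $v$, a ball in $(x,w)$, and a small disc $D$ around $z_0$. For large $\nu$, the projection $O\cap F_\nu\to D$ is a family of small deformations of the singularity $x^3+\sum w_i^2$. Its smooth members are Milnor fibers, with $\widetilde H_{n-3}=\mathbb Q^2$. The member over $z$ is singular exactly when
\begin{equation}\label{node}
u_\nu=(\beta\pm2)v_\nu^3z^3,
\end{equation}
and then it contains one non-degenerate critical point of the projection.

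If (\ref{node}) has no solution in $D$, then $\widetilde H_{n-3}(O\cap F_\nu)=\mathbb Q^2$, and any smaller product neighborhood gives an isomorphism for large $\nu$. If it has a solution, then this group is the quotient of $\mathbb Q^2$ by non-zero vanishing cycles, so its rank is at most $1$. Thus $z_0$ is marked if and only if, for large $\nu$, equation (\ref{node}) has solutions $z_\nu\to z_0$. It follows that two points $z_0,z_1$ are marked by a common sequence if and only if
$$(z_1/z_0)^3\in\{1,\lambda,\lambda^{-1}\}.$$

Let $\phi$ be the homeomorphism of $\ell\setminus\{0\}$ induced by an equivalence of $f_\lambda$ and $f_{\lambda'}$, and let $\gamma^3=\lambda$. The continuous function $\phi(\gamma z)/\phi(z)$ has its cube in $\{1,\lambda',1/\lambda'\}$, so it is a constant $\gamma'$. Then $\gamma'=\gamma^{\pm1}$, and hence $\lambda'=\lambda^{\pm1}$.
\end{proof}

\begin{co}
Let $n,m\ge1$ and $s\ge0$ be integers. Consider the polynomial mappings $f:\C^n\to\C^m$ with $\dim(C(f)\cap f^{-1}(y))\le s$ for all $y$. They have finitely many topological types in every degree if and only if $s=0$, $n\le2$ or $m=1$.
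\end{co}

\begin{proof}
Finiteness holds by Corollary \ref{cor} for $s=0$ or $n=1$, by \cite{sab1} for $n=2$, and by \cite{fuk} for $m=1$. In all other cases Theorem \ref{sharp} b) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{an} K. Aoki, H. Noguchi, {\it On topological types of polynomial map germs of plane to plane}, Mem. School Sci. Engrg. Waseda Univ. 44 (1980), 133--156.

\bibitem{cos} M. Coste, {\it Topological types of fewnomials}, Banach Center Publ. 44 (1998), 81--92.

\bibitem{dj} S. T. Dinh, Z. Jelonek, {\it Thom isotopy theorem for non proper maps and computation of sets of stratified generalized critical values}, arXiv:1805.02681.

\bibitem{dm} L. van den Dries, C. Miller, {\it Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem{elh} B. El Hilany, {\it Around the topological classification problem of polynomial maps: A survey}, arXiv:2501.03828.

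\bibitem{fuk} T. Fukuda, {\it Types topologiques des polyn\^omes}, Publ. Math. IH\'ES 46 (1976), 87--106.

\bibitem{gwpl} C. G. Gibson, K. Wirthm\"uller, A. A. du Plessis, E. J. N. Looijenga, {\it Topological stability of smooth mappings}, Lecture Notes in Math. 552, Springer, 1976.

\bibitem{hms} J.-P. Henry, M. Merle, C. Sabbah, {\it Sur la condition de Thom stricte pour un morphisme analytique complexe}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 227--268.

\bibitem{hir} H. Hironaka, {\it Stratification and flatness}, in: Real and complex singularities (Oslo 1976), Sijthoff and Noordhoff, 1977, 199--265.

\bibitem{jel1} Z. Jelonek, {\it The Thom Conjecture for proper polynomial mappings}, arXiv:1404.7463.

\bibitem{jel2} Z. Jelonek, {\it On semi-equivalence of generically-finite polynomial mappings}, Math. Z. 283 (2016), 133--142.

\bibitem{loi} T. L. Loi, {\it Thom stratifications for functions definable in o-minimal structures on $(\R,+,\cdot)$}, C. R. Acad. Sci. Paris S\'er. I 324 (1997), 1391--1394.

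\bibitem{nak} I. Nakai, {\it On topological types of polynomial mappings}, Topology 23 (1984), 45--66.

\bibitem{dup} A. du Plessis, {\it Continuous controlled vector fields}, in: Singularity theory (Liverpool 1996), London Math. Soc. Lecture Note Ser. 263, 1999, 189--197.

\bibitem{sab1} C. Sabbah, {\it Le type topologique \'eclat\'e d'une application analytique}, Proc. Sympos. Pure Math. 40, Part 2 (1983), 433--440.

\bibitem{sab2} C. Sabbah, {\it Morphismes analytiques stratifi\'es sans \'eclatement et cycles \'evanescents}, Ast\'erisque 101--102 (1983), 286--319.

\bibitem{shi} M. Shiota, {\it Triangulations of non-proper semialgebraic Thom maps}, arXiv:1006.4719.

\bibitem{tei} B. Teissier, {\it Vari\'et\'es polaires II. Multiplicit\'es polaires, sections planes, et conditions de Whitney}, Lecture Notes in Math. 961, Springer, 1982, 314--491.

\bibitem{thom} R. Thom, {\it La stabilit\'e topologique des applications polynomiales}, Enseign. Math. 8 (1962), 24--33.

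\bibitem{var} A. N. Varchenko, {\it Theorems on the topological equisingularity of families of algebraic varieties and families of polynomial mappings}, Math. USSR Izv. 6 (1972), 949--1008.

\bibitem{wil} A. J. Wilkie, {\it Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996), 1051--1094.

\end{thebibliography}

\end{document}
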